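# A dependent nominal type theory with first-class name types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheney proved decidability of typechecking and existence of canonical forms for an extension of LF with name-abstraction. Its name types are constants, and the theorem covers no operations on names. We extend the theorem to a type theory in which name types may depend on arbitrary values, including types and other names. The theory has universes, inductive families with binders, name comparison, case analysis under binders, and locally scoped names at every type. We prove decidability of typed βη-equality and typechecking, and canonicity. We also show that predicativity is necessary: with one impredicative universe, equality and typechecking become undecidable.

## 1. Introduction

Cheney's calculus λ^{ΠИ} [6] adds names and dependent name-abstraction types Иa:α.B to LF. Its main theorem states that all judgments are decidable and that terms have unique βη-canonical forms. The article discusses several extensions that the theorem does not cover: name comparison, recursion, locally scoped names, and name types that depend on values and on other names [6, §§3, 6, 8]. We prove the theorem for a calculus λ^{UИ} that has all of them.

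**Example.** In λ^{UИ}, every value s of every type S determines a *sort* of names, tag(S,s). The names of sort α form a type Nm α. Given a datatype Ty of simple types, put ⌜τ⌝ = tag(Ty,τ). Well-typed λ-terms then form an inductive family:

```
var : Nm⌜τ⌝ → Tm τ
app : Tm(σ⇒τ) → Tm σ → Tm τ
lam : (Иa:⌜σ⌝. Tm τ) → Tm(σ⇒τ)
```

A successful comparison of two names proves that their sorts agree. This is what typed substitution needs.

The main difficulty concerns the concretion M@a, in which M must be typed without a. A name whose sort mentions a must then be removed from the context too. Whether a sort mentions a is a question about its normal form, so context restriction, equality and normalization depend on one another.

**Contributions.** Our main result is as follows.

**Theorem 1.1.** In λ^{UИ}, over any signature:

1. Every well-typed term has a unique canonical form. Two terms of the same type are definitionally equal if and only if their erasures are βη-convertible.
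2. For each name a in a context Γ, there is a greatest subcontext Γ∖a for which a is fresh, and it can be computed.
3. All judgments are decidable.
4. In a context containing only names, each term of type Nm α equals a declared name of sort α, and each term of an inductive type equals a constructor application. In particular, the theory is consistent.

The natural next step would be an impredicative universe, as in the Calculus of Inductive Constructions (CIC). This is impossible.

**Theorem 1.2.** If U₀ is made impredicative, then equality and typechecking are undecidable.

**Outline.** Section 2 reviews related work. Section 3 defines the calculus, and Section 4 proves Theorem 1.1. Section 5 treats adequacy. Section 6 gives examples and proves Theorem 1.2. Section 7 compares the calculus with other systems, and Section 8 concludes.

## 2. Related work

Besides [6], the closest system is the Calculus of Nominal Inductive Constructions [18, 19]. It already attaches types to names, and supports name comparison and matching under binders. We take the last idea from it. As summarized in [6, §2], Westbrook proves β-normalization by translation to CIC. Our theorem covers typed βη-equality, local names at all types, and restriction modulo equality.

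Schöpp and Stark [15], Pitts, Matthiesen and Derikx [14], and Van Muylder, Nuyts and Devriese [17] give expressive nominal type theories without proving decidability of typechecking. Fernández et al. [9] study dependently sorted nominal signatures. Our local-name operator internalizes the freshness theorem of nominal sets [13], and follows the use of definitional freshness in [14]. Our rule for concretion is in the style of dependent right adjoints [5].

The proof combines several known techniques. Relating typed equality to untyped conversion through a logical relation goes back to Coquand [7]; see also [1]. We define computability inductively, following Allen [2]. Its closure under removal of fresh names is a sheaf condition, used much as in normalization for coproducts [3]. Theorem 1.2 adapts the arguments for Girard's J operator [10] and for exceptions [11].

## 3. Dependent nominal type theory with first-class name types

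### 3.1 Syntax and judgments

An *identifier* u is a variable x or a name a, b. Each name has a level i ∈ ℕ, there are infinitely many names of each level, and renamings preserve levels. Terms, taken up to renaming of bound identifiers, are

```
M,N,A,B,α ::= x | a | U_i | Πx:A.B | λx:A.M | M N
            | Иa:α.B | ⟨a:α⟩M | M@a | k(M⃗)
```

Operators k are always fully applied. We write FV for the set of free identifiers.

A context is a list of *entries* e, each of the form x:A or a:α. We write Γ#a:α for extension by a name, and Γ(u) for the annotation of u. The following notation treats both kinds of entry at once.

| e | Πe.B | λe.M | M·u | Γ ⊢ e : i |
|---|---|---|---|---|
| x:A | Πx:A.B | λx:A.M | M u | Γ ⊢ A : U_i |
| a:α | Иa:α.B | ⟨a:α⟩M | M@u | Γ ⊢ α : name_i, with a of level i |

The notation extends to telescopes. Among telescopes, Θ contains only variables, Ψ only names, and Ξ both.

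The empty context is well formed, and Γ,e is well formed if Γ ⊢ e : i. Let (F) stand for the premises Γ ⊢ e : i and Γ,e ⊢ B : U_j. The typing rules are:

```
univ  Γ well formed                    ⟹  Γ ⊢ U_i : U_{i+1}
var   Γ ⊢ A : U_i                      ⟹  Γ,x:A ⊢ x : A
nm    Γ ⊢ (a:α) : i                    ⟹  Γ#a:α ⊢ a : Nm α
pi    (F)                              ⟹  Γ ⊢ Πe.B : U_max(i,j)
lam   (F), Γ,e ⊢ M : B                 ⟹  Γ ⊢ λe.M : Πe.B
app   (F), Γ ⊢ M : Πx:A.B, Γ ⊢ N : A   ⟹  Γ ⊢ M N : B[N/x]
conc  (F), Γ ⊢ M : Иa:α.B              ⟹  Γ#a:α ⊢ M@a : B
op    k declared as (Θ)C, Γ ⊢ M⃗ : Θ    ⟹  Γ ⊢ k(M⃗) : C[M⃗]
conv  Γ ⊢ M : A, Γ ⊢ A = B : U_i       ⟹  Γ ⊢ M : B
weak  Γ′ ⊢ M : A, Γ′ ≼ Γ               ⟹  Γ ⊢ M : A
```

The *subcontext* judgment ≼ is the least preorder on well-formed contexts such that:

```
drop  Γ ≼ Γ,e
cong  Γ′,e′ ≼ Γ,e             if Γ′ ≼ Γ, Γ′ ⊢ e′ : i and Γ ⊢ e′ = e
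swap  Γ#a:α#b:β ≼ Γ#b:β#a:α   if α and β are sorts in Γ
```

Equal entries declare the same identifier with equal annotations.

Equality Γ ⊢ M = N : A is an equivalence closed under conv, weak and the congruence rules. It contains the operator equations of Section 3.2 and

```
Γ ⊢ (λx:A.M) N = M[N/x] : B[N/x]
Γ#a:α ⊢ (⟨a:α⟩M)@a = M : B
Γ ⊢ M = λe.(M·u) : Πe.B        (e declares u)
```

These rules have their usual premises, and every equality rule also requires both sides to have the stated type. The congruence rule for concretion is: if Γ ⊢ M = M′ : A, and M@a and M′@a both have type B in Γ, then Γ ⊢ M@a = M′@a : B.

Thus M@a is well typed when M has an И-type in *some* Γ₀ with Γ₀#a:α ≼ Γ. Cheney suggests computing Γ₀ by deleting the names whose types depend on a [6, §6.2]. Dependence cannot be read syntactically here. Take sorts v and w z (for z:A), and variables t:A and f : Nm(w t) → Иa:v.B. Declare a:v, and then c : w((λx:Nm v.t) a). Syntactic deletion accepts (⟨b:w t⟩(f b)@a)@c, but rejects its reduct (f c)@a.

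### 3.2 Signatures

A signature is a sequence of operator declarations, each well formed using only earlier operators. It may be infinite, provided declarations and equations are computable from the operator. We suppress levels and evident parameters.

**Inductive families** [8]. A type former D(p⃗,ı⃗) : U_ℓ has parameters p⃗, indices ı⃗, and finitely many constructors

```
c(p⃗, x⃗:Θ_c, z₁:ΠΞ₁.D(p⃗,I₁), …, z_s:ΠΞ_s.D(p⃗,I_s)) : D(p⃗,I_c).
```

Here Θ_c depends on p⃗. The telescopes Ξ_j and the tuple I_c depend on p⃗,x⃗, and I_j depends on p⃗,x⃗,Ξ_j. None of these mentions D, and the entries of Θ_c and Ξ_j have level at most ℓ. For motives C in any universe there is the usual dependent recursor, with

```
rec(p⃗,C,h⃗,I_c,c(p⃗,x⃗,z⃗)) = h_c x⃗ z⃗ (λΞ_j. rec(p⃗,C,h⃗,I_j,z_j·Ξ_j))_j .
```

There is also case analysis under a binder. Write T̂ for T with each free variable y of the declaration replaced by y@a. *Lifting* a telescope replaces each y:A by y : Иa:α.Â. The operator case(α,p⃗,C,h⃗,ı⃗,z) : C ı⃗ z takes lifted parameters and indices and z : Иa:α.D(p⃗@a,ı⃗@a). With y⃗ ranging over the lifted arguments of c, its methods and equations are

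```
h_c : Πy⃗. C (⟨a⟩Î_c) (⟨a⟩c(p⃗@a,y⃗@a))
case(α,p⃗,C,h⃗,⟨a⟩Î_c,⟨a⟩c(p⃗@a,y⃗@a)) = h_c y⃗.
```

**Standard declarations.** Every signature contains ⊥, Bool and ℕ in U₀, and Option, Σ and Id at all levels. For each i it also contains:

- the inductive type name_i : U_{i+1}, with constructor tag(S:U_i, s:S);
- the primitive type former Nm(α:name_i) : U_i, which must be declared before names of level i are used;
- the inductive family View(α; β, f) : U_{i+1}, with indices β : Иa:α.name_i and f : Иa:α.Nm(β@a). Its constructors are bound : View(α;⟨a⟩α,⟨a⟩a) and free(γ, y:Nm γ) : View(α;⟨a⟩γ,⟨a⟩y).

Finally, it contains the following operators. In the equations, a and b are distinct literal names.

```
cmp(α, x:Nm α, β, y:Nm β) : Option(Id((α,x),(β,y)))
    cmp(α,a,α,a) = some(refl)       cmp(α,a,β,b) = none

self(α, x:Nm α) : Id(cmp(α,x,α,x), some(refl))
    self(α,a) = refl

cond(α,β,f) : View(α;β,f)
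    cond(α,⟨a⟩α,⟨a⟩a) = bound       cond(α,⟨a⟩γ,⟨a⟩b) = free(γ,b)

nu(α, A, f:Иa:α.A, q:Иa:α.Иb:α.Id(f@a,f@b)) : Σx:A.Id(⟨a⟩x,f)
    nu(α,A,⟨a⟩x,q) = (x,refl)

uip(A, x, q:Id(x,x)) : Id(q,refl)
    uip(A,x,refl) = refl
```

The operator nu provides local names. Its first projection is νa.f@a, and q is the evidence that a is fresh for f@a.

The *eliminators* are rec, case and these five operators. An eliminator *inspects* its last argument, and cmp inspects x as well.

### 3.3 Basic properties

Substitutions Δ ⊢ θ : Γ are generated from the empty one by two rules:

- If Δ ⊢ θ : Γ and Δ ⊢ M : A[θ], then Δ ⊢ (θ,M/x) : Γ,x:A.
- If Δ₀ ⊢ θ : Γ and Δ₀#b:α[θ] ≼ Δ, then Δ ⊢ (θ,b/a) : Γ#a:α.

They are injective on names, and remain well typed when Δ is enlarged along ≼.

**Lemma 3.1 (Substitution).** Let Δ ⊢ θ : Γ.

1. Each typing or equality judgment Γ ⊢ J gives Δ ⊢ J[θ].
2. If Γ′ ≼ Γ, then θ restricts to Δ ⊢ θ : Γ′.

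*Proof.* By simultaneous induction on derivations.

For (1), extend θ by the identity under binders. The case of weak follows from (2). For rules whose conclusion is in Γ#a:α, apply the rule over Δ₀ and weaken along Δ₀#b:α[θ] ≼ Δ. The other cases are standard.

For (2), drop discards the last component. For cong, use the induction hypothesis and convert the last component. For a name, this conversion is Δ₀#b:α′[θ] ≼ Δ₀#b:α[θ]. For swap, θ comes with Δ₀#θ(b) ≼ Δ₁ and Δ₁#θ(a) ≼ Δ. Hence Δ₀#θ(a)#θ(b) ≼ Δ₀#θ(b)#θ(a) ≼ Δ, as required. ∎

The *erasure* |M| deletes the annotations on λ and ⟨ ⟩. On erased terms, η-reduction is λu.(m·u) → m for u ∉ FV(m). We call all the following rules β-rules. An underscore matches anything, and suppressed parameters on the right are rebuilt from the named components on the left.

```
(λx.m) n → m[n/x]                (⟨b⟩m)@a → m[a/b]
rec(p⃗,C,h⃗,_,c(_,x⃗,z⃗)) → the erased right side of its equation
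case(α,p⃗,C,h⃗,_,⟨a⟩c(_,y⃗)) → h_c (⟨a⟩y₁) … (⟨a⟩y_s)
cmp(α,a,_,a) → some(refl)        cmp(α,a,β,b) → none
self(α,a) → refl                 uip(A,x,refl(_)) → refl
cond(α,_,⟨a⟩a) → bound           cond(α,⟨a⟩γ,⟨a⟩b) → free(γ,b)  (a ∉ FV γ)
nu(α,A,⟨a⟩m,q) → (m,refl)  (a ∉ FV m)
```

Identifying two names would destroy confluence, so we restrict to scoped terms. In a list of identifiers, u is *apart from* a if u is another name or a variable listed before a. Binders extend the list.

A term is *scoped* if its identifiers are listed and, in every subterm m@a, all of FV(m) is apart from a. A substitution is scoped if it maps names to names and variables to scoped terms, and FV(θu) is apart from θa whenever u is apart from a. Such substitutions preserve scoping and are injective on names.

**Lemma 3.2 (Confluence).** On scoped terms, βη-reduction preserves scoping, creates no free identifiers, is stable under scoped substitution, and is confluent.

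*Proof.* The substitutions in the first two rules are scoped; in the second, this is because FV(⟨b⟩m) is apart from a. The other right sides are scoped terms in their components. A scoped substitution captures nothing and identifies no names, so it maps a redex to a redex of the same rule.

For β we use Takahashi's method [16]. Let ⇒ be parallel reduction and m* the complete development of m. By induction, m ⇒ m′ and θ ⇒ θ′ imply m[θ] ⇒ m′[θ′] for scoped θ. No term matches two rules. Below the root, patterns consist of abstractions, constructors and names, and the side conditions survive reduction. So parallel reduction of the arguments of a redex leaves a redex of the same rule, with reduced components. By induction, m ⇒ m′ implies m′ ⇒ m*, and β is confluent.

Two diverging η-steps can be joined by at most one step on each side. The abstractions in eliminator patterns are not η-redexes. Hence β and η overlap only in (λx.m x) n, in λx.(λy.m) x, and in the two analogous terms for names. In each case the two reducts coincide. So a β-step and an η-step can be joined by η-steps on one side and at most one β-step on the other. The relations therefore commute, and their union is confluent by the Hindley–Rosen lemma [4, §3.3]. ∎

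Write m ≈ n if m and n have a common reduct, and M ≈ N for |M| ≈ |N|. *Neutral* terms r and *normal* terms n are given by

```
r ::= x | r n | r@a | k(n⃗)
n ::= r | a | U_i | λx.n | ⟨a⟩n | Πx:n.n | Иa:n.n | k′(n⃗)
```

Here k′ is a type former or constructor. The operator k is an eliminator, k(n⃗) is not a redex, and some inspected argument has the form ⟨a₁⟩…⟨a_j⟩r with j ≥ 0.

In a normal term, an η-step replaces an abstraction by a neutral term and preserves free identifiers. So both classes are closed under reduction and contain no β-redexes. Lemma 3.2 gives the following facts, which we use freely.

- If n is normal and n ≈ m, then FV(n) ⊆ FV(m).
- Call a term *rigid* if it is neutral, a name, or headed by U_i, Π, И or some k′. Convertible rigid terms have the same head and convertible components.
- Every neutral term has a free variable.

**Lemma 3.3 (Validity and inversion).**

1. If Γ ⊢ M : A, then |M| is scoped and A is a type. Substituting equal terms for variables gives equal results.
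2. A typing of M comes from the rule for its outermost form, followed by conv and weak.
3. Equal terms are related by ≈, as are any two types of one term. In particular, each type has exactly one level.
4. If Γ′ ≼ Γ, then dom Γ′ ⊆ dom Γ and Γ ⊢ Γ′(u) = Γ(u) for u in Γ′. Two identifiers of Γ′ have the same order in both contexts unless both are names.

*Proof.* These are inductions on derivations, using Lemmas 3.1 and 3.2. For the second claim of (1), write B[N/x] as (λx:A.B) N and use congruence. Do this first for types B, where the function has the nondependent type A → U_i, and then for terms. For uniqueness of types, induct on the term, using (2), rigidity, and (4) with ≈ in place of equality. Uniqueness of levels then lets chains of type equalities compose, which gives (4) as stated. ∎

**Lemma 3.4 (Removing names from equations).** If Γ ⊢ M : A, Γ ⊢ N : A and Γ#Ψ ⊢ M = N : A, then Γ ⊢ M = N : A.

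*Proof.* It suffices to remove one name a:α. We have ⟨a⟩M = ⟨a⟩N in Γ. With q = ⟨a⟩⟨b⟩refl, we get M = fst nu(α,A,⟨a⟩M,q) = fst nu(α,A,⟨a⟩N,q) = N. ∎

## 4. Equivalence and canonical forms

### 4.1 Canonicalization

A *move* (Γ,M,A) ⇝ (Γ′,M′,A′) consists of two derivable typings and a telescope Ψ of names such that

> Γ ≼ Γ′#Ψ, and Γ′#Ψ proves A = A′ and M = M′.

Moves include weakening, conversion and removal of fresh names. We use them for tuples too.

All our definitions, and the heights of derivations, are invariant under permuting identifiers. We may therefore rename Ψ, together with the source of a move and any derivation about that source, away from other identifiers in use. With this convention, moves compose.

We define Γ ⊢ M ⇑ n : A (*n is a canonical form of M*) and Γ ⊢ M ↓ r : A (*M is atomic*). Every rule also requires the term in its conclusion to be well typed. We omit the erased term or the type when it is not needed. We write Γ ⊢ e ⇑ if the annotation of e has a canonical form, and (C) for the premises Γ ⊢ e ⇑ and Γ,e ⊢ B ⇑.

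```
a_var   Γ,x:A ⊢ x ↓ x : A
a_app   (C), Γ ⊢ M ↓ r : Πx:A.B, Γ ⊢ N ⇑ n : A ⟹ Γ ⊢ M N ↓ r n : B[N/x]
a_conc  (C), Γ ⊢ M ↓ r : Иa:α.B    ⟹ Γ#a:α ⊢ M@a ↓ r@a : B
a_op    Γ ⊢ M⃗ ⇑ n⃗ : Θ, k(n⃗) neutral ⟹ Γ ⊢ k(M⃗) ↓ k(n⃗) : C[M⃗]
c_atm   Γ ⊢ M ↓ r : A, A a base type ⟹ Γ ⊢ M ⇑ r : A
c_nm    Γ ⊢ α ⇑                     ⟹ Γ#a:α ⊢ a ⇑ a : Nm α
c_lam   Γ ⊢ e ⇑, Γ,e ⊢ M ⇑ n : B    ⟹ Γ ⊢ λe.M ⇑ λu.n : Πe.B
c_rigid U_i, Πe.B and k′(M⃗) are canonicalized componentwise
move    both judgments are transported along moves, keeping the erased term
```

A *base type* is a universe, an application of a type former, or an atomic type. By induction, a canonical form n of M is normal and n ≈ |M|. It is an abstraction only if the type of M is convertible to some Πe.B.

**Lemma 4.1 (Uniqueness).** For j = 1,2, let Γ_j ≼ Γ, and let M_j : A_j have canonical or atomic form n_j in Γ_j. Suppose M₁ ≈ M₂, and suppose that either

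- (a) neither n_j is an abstraction, or
- (b) both judgments are ⇑ and A₁ ≈ A₂.

Then n₁ = n₂, and Γ proves A₁ = A₂ and M₁ = M₂.

*Proof.* By induction on the sum of the heights.

If a derivation ends in a move, apply the induction hypothesis in Γ#Ψ and then use Lemma 3.4.

Suppose one derivation ends in c_lam. Then (b) holds, so by rigidity the other also ends in c_lam. The two entries are convertible, hence equal by induction. The hypothesis now applies to the bodies in Γ,e₁ by (b), and congruence concludes the case.

Otherwise (a) holds, and we may remove a final c_atm. By rigidity, both derivations then end in the same rule with convertible components.

- For a_var and c_nm, use Lemma 3.3(4).
- For a_op and c_rigid, treat the components from left to right. The types of the next two operator arguments are equal by Lemma 3.3(1), so (b) applies. Components of Πe.B fall under (a).
- For a_app, the hypothesis equates the heads and their types Πx:A_j.B_j. By rigidity the domains are convertible, and so are the codomains. The hypothesis then equates the arguments, and also B₁ and B₂ using (C). Conclude by congruence and Lemma 3.3(1).
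- For a_conc, the hypothesis equates the heads in Γ. Rigidity gives B₁ ≈ B₂, so Γ ⊢ B₁ = B₂ by (C). Conclude by congruence for concretion. ∎

In particular, if two Π-types, two И-types, or two applications of a type former are equal, and their components have canonical forms, then those components are equal. We call this *injectivity*.

**Lemma 4.2 (Descent).** Let A be a type in Γ. If Γ#Ψ ⊢ M ⇑ n : A and n mentions no name of Ψ, then some Γ ⊢ M₀ : A satisfies Γ#Ψ ⊢ M₀ = M : A.

*Proof.* It suffices to remove one name a:α, since M₀ again has canonical form n. Let f = ⟨a:α⟩M. In Γ#a#b, both f@a and f@b have canonical form n. They are therefore equal by Lemma 4.1. So M₀ = fst nu(α,A,f,⟨a⟩⟨b⟩refl) is well typed in Γ. In Γ#a we have f = ⟨b⟩(f@b) = ⟨b⟩M, and the equation for nu gives M₀ = M. ∎

### 4.2 Computability

We define Γ ⊩ A ↘ X, meaning that A is a *computable type* whose computable terms form the set X. The definition is by recursion on the level of A, and is inductive within each level. The type A is always well formed in Γ, and X contains only terms of type A in Γ.

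We first define *computable telescopes* over Γ and their *instances* (Δ,σ).

- The empty telescope is computable. Its instances are (Δ,·) for all Δ with Γ ≼ Δ.
- Ξ,x:A is computable if Ξ is, and each instance (Δ,σ) of Ξ comes with a derivation Δ ⊩ A[σ] ↘ Y. Its instances are (Δ,(σ,N/x)) for N ∈ Y.
- Ξ#a:α is computable if Ξ is, and Δ₀ ⊢ α[σ] ⇑ for each instance (Δ₀,σ) of Ξ. Its instances are (Δ,(σ,b/a)) with Δ₀#b:α[σ] ≼ Δ.

The clauses for types are as follows.

**(ne)** If A is atomic, X consists of the atomic terms of type A.

**(nm)** If Γ ⊢ α ⇑, then Nm α is computable, and X consists of its terms that have a canonical form.

**(univ)** U_j is computable, and X consists of the computable types of level j.

**(pi)** Suppose e is computable over Γ, and Δ ⊩ B[σ] ↘ Z(Δ,σ) for all its instances. Then Πe.B is computable, and X = {M : M·σ ∈ Z(Δ,σ) for all instances}.

**(ind)** Suppose parameters P have canonical forms in Γ₀. Suppose each Θ_c[P] is computable over Γ₀, and each Ξ_j[P,ρ] is computable over Δ for every instance (Δ,ρ) of Θ_c[P]. Consider triples (Δ,J,M) with Γ₀ ≼ Δ and Δ ⊢ M : D(P,J). Let W be the least set of such triples that contains:

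1. those with M atomic;
2. those reached by a move from a *good* triple (Δ, I_c[P,ρ], c(P,ρ,R⃗)). Good means that (Δ,ρ) is an instance of Θ_c[P], and (Δ′, I_j[P,ρ,σ], R_j·σ) ∈ W for every j and every instance (Δ′,σ) of Ξ_j[P,ρ].

If Γ₀ ≼ Γ and the indices J have canonical forms in Γ, then Γ ⊩ D(P,J) ↘ {M : (Γ,J,M) ∈ W}.

**(cover)** If Γ#Ψ ⊩ A′ ↘ Y and Γ#Ψ ⊢ A = A′, then Γ ⊩ A ↘ {M ∈ Y : Γ ⊢ M : A}.

The level conditions on pi and on inductive families ensure that no premise has a higher level than its conclusion.

Computability of types is preserved by weakening: restrict the premises to larger contexts, and use induction for (cover). By (cover), it is therefore preserved by moves.

**Lemma 4.3 (Reification and reflection).** If Γ ⊩ A ↘ X, then A and all members of X have canonical forms, and X contains all atomic terms of type A.

*Proof.* By induction on the level, and then on the derivation. The cases (ne), (nm), (univ) and (cover) follow directly from the definitions and the induction hypothesis.

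For a telescope Ξ among the premises, (Δ,id) is an instance whenever Γ,Ξ ≼ Δ. This follows by induction on Ξ, since variables are atomic. In particular, the entries of Ξ have canonical forms.

For (pi), the instance (Γ,e; id) gives (C), so Πe.B has a canonical form. For M ∈ X it gives a canonical form of M·u, and hence of M by c_lam and η. If M is atomic, then every M·σ is atomic, by a_app or by a_conc and weakening. So M ∈ X.

For (ind), only canonical forms of members remain, and we induct on W. Case 1 uses c_atm. In a good triple, ρ has canonical forms by the outer hypothesis. Each R_j·id has one by the inner hypothesis, and hence so does R_j. Apply c_rigid and move. ∎

**Lemma 4.4 (Coherence).** Let Γ ⊩ A ↘ X and Γ′ ⊩ A′ ↘ X′. If M ∈ X and (Γ,M,A) ⇝ (Γ′,M′,A′), then M′ ∈ X′.

*Proof.* By induction on the natural sum of the ordinal heights of the two derivations. This measure allows their roles to be exchanged.

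If either derivation ends in (cover), compose moves and use the hypothesis. Otherwise both end in the same clause, by rigidity. The cases (ne), (nm) and (univ) follow from closure under moves. In the remaining cases, injectivity equates the components in Γ′#Ψ. We need the following claim.

*Transfer.* Let Ξ over Γ₁ and Ξ′ over Γ₂ be telescopes occurring in the premises of the two derivations. Suppose Γ₁ ≼ Γ₂#Ψ, and the telescopes are entrywise equal over Γ₂#Ψ. If (Δ,σ) is an instance of Ξ′, then (Δ#Ψ,σ) is an instance of Ξ.

We prove this by induction on the telescope. Corresponding annotations remain equal after substituting σ, by Lemma 3.1. For a variable, use the main hypothesis with the two sides exchanged. For a name with Δ₀#b ≼ Δ, use Δ₀#Ψ#b ≼ Δ₀#b#Ψ ≼ Δ#Ψ.

For (pi), take an instance (Δ,σ) of e′. By transfer, M·σ ∈ Z(Δ#Ψ,σ). This term moves to M′·σ in Δ, which therefore lies in Z′(Δ,σ) by the hypothesis.

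For (ind), we show that if (Δ,J,M) ∈ W and (Δ;P,J,M) moves to (Δ′;P′,J′,M′), where Δ′ extends the base context of W′, then (Δ′,J′,M′) ∈ W′. We induct on the stage at which the triple enters W, for all renamed copies of the derivations at once.

Case 1 is immediate. In case 2, after composing moves, we may assume the source is a good triple. Let Δ″ = Δ′#Ψ, so that Δ ≼ Δ″. Applying the main hypothesis entry by entry shows that (Δ″,ρ) is an instance of Θ_c[P′].

By transfer with no extra names, each instance (Δ₁,σ) of Ξ_j[P′,ρ] over Δ″ is an instance of Ξ_j[P,ρ]. The corresponding triple for R_j·σ entered W earlier, so its counterpart lies in W′ by the inner hypothesis. Thus (Δ″, I_c[P′,ρ], c(P′,ρ,R⃗)) is good for W′, and it moves to the target. ∎

The set X therefore depends only on Γ and A. We write Γ ⊩ M : A for M ∈ X. This relation is preserved by moves.

### 4.3 Normalization

Define computable substitutions Δ ⊩ θ : Γ like well-typed ones, but require the terms substituted for variables to be computable. The proof of Lemma 3.1(2) applies to them unchanged, because computability is preserved by weakening and conversion.

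**Theorem 4.5 (Fundamental property).** If Γ ⊢ M : A and Δ ⊩ θ : Γ, then Δ ⊩ M[θ] : A[θ].

*Proof.* We induct first on the initial part of the signature used by the derivation, and then on the derivation. Computability always refers to the full signature.

Rules univ and var are immediate. Rule conv follows from Lemma 3.1 and closure under moves. Rule weak follows by restricting θ. For nm, the hypothesis gives Δ₀ ⊢ α[θ] ⇑, so c_nm and (nm) apply.

Given (F), the entry e[θ] is computable, and each of its instances extends θ to a computable substitution. So clause (pi) applies, which handles pi. For lam, use also (λe.M)[θ]·σ = M[θ,σ]. For app and conc, instantiate the same clause and use Lemma 4.4.

It remains to show that each operator k takes computable arguments to a computable result. By the outer hypothesis, the types in its declaration and their components are computable under computable substitutions.

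By (pi), a term M of such a type ΠΞ.B is computable exactly when all M·σ are. For an И-type it suffices to test one fresh name, by renaming and weakening.

*Type formers and constructors.* For Nm use (nm). For D, the outer hypothesis supplies the premises of (ind). A constructor with computable arguments forms a good triple.

*Two inversion principles.* For computable α, P and J, we have:

- **(A)** If Γ ⊩ M : Nm α, then M is atomic, or Γ proves M = b and Γ(b) = α for a name b.
- **(B)** If Γ ⊩ M : D(P,J), then M is atomic, or Γ proves M = c(P,N⃗) and J = I_c[P,N⃗] for some N⃗ computable in Γ.

For (A), the canonicalization of M is a move from c_atm or c_nm. In the second case b ∈ FV(M), so b is declared in Γ. Injectivity and Lemma 3.4 give the equations.

For (B), case 2 of (ind) gives computable arguments and the required equations in some Γ#Ψ. Since M is convertible to the constructor application, the canonical forms of these arguments mention only identifiers in FV(M). Apply Lemma 4.2 to the arguments from left to right, and then Lemma 3.4.

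*Eliminators other than nu.* Suppose an inspected argument is atomic, after concretion at a fresh name in the cases of case and cond. Then no reduction rule matches. The whole application is atomic by a_op, and is computable by Lemma 4.3. Otherwise we argue as follows.

- **rec.** Fix computable P, C and h⃗. We induct on W to show that rec(P,C,h⃗,J,M) is computable whenever (Δ,J,M) ∈ W and J is computable. Atomic M has been treated. In a good triple, I_c and all instances of I_j are computable by the outer hypothesis. So each R_j is computable and, by the inner hypothesis, so is each function of recursive calls. The right side of the equation is therefore computable. Transport this along the move.
- **case.** Apply (B) to z@a in Γ#a:α. The terms y_j = ⟨a⟩N_j are computable in Γ. By η, the indices and z match the equation for case, so the result equals h_c y⃗.
- **cmp, self, uip.** By (A) or (B), the inspected arguments are names or refl. Two occurrences of the same name have equal sorts by (A). So an equation applies, and its right side is computable.
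- **cond.** Apply (A) to f@a. If f@a = a, then β = ⟨a⟩α and f = ⟨a⟩a, and the result is bound. Otherwise f@a = b for some b in Γ, and β@a = Γ(b). By a move, Γ(b) is computable in Γ. The result is free(Γ(b),b).

*The eliminator nu.* Let n be the canonical form of f@a in Γ#a:α.

If a ∉ FV(n), Lemma 4.2 gives M₀ in Γ with f = ⟨a⟩M₀. This M₀ is computable by a move, and the result is (M₀,refl).

If a ∈ FV(n), apply (B) to q@a@b. The constructor case would give f@a = f@b, hence n ≈ n[b/a], which contradicts a ∈ FV(n). So q@a@b is atomic. The erased application is not a redex, since a ∈ FV(n). It is therefore atomic, and hence computable. ∎

**Corollary 4.6 (Canonical forms).** Every well-typed term has a unique canonical form. Terms of the same type are equal exactly when they are related by ≈. The same holds for any two types.

*Proof.* By induction on Γ, using Theorem 4.5 and Lemma 4.3, the identity substitution on Γ is computable. So every well-typed term is computable and has a canonical form. Apply Lemmas 4.1 and 3.3(3). ∎

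This proves Theorem 1.1(1). A context of names has no atomic terms, because every neutral term has a free variable. Principles (A) and (B) then give Theorem 1.1(4).

Every well-typed erasure now has a βη-normal form nf, obtained by η-reducing its canonical form. We can compute it by exhaustive reduction. Hence equality of well-typed terms is decidable.

### 4.4 Restriction and decidability

**Lemma 4.7 (Subcontexts).** For well-formed contexts, Γ′ ≼ Γ holds exactly when:

- dom Γ′ ⊆ dom Γ;
- Γ′(u) ≈ Γ(u) for every u in Γ′; and
- the two contexts order the identifiers of Γ′ alike, except possibly for pairs of names.

Consequently, if Γ₁,Γ₂ ≼ Γ and dom Γ₁ ⊆ dom Γ₂, then Γ₁ ≼ Γ₂.

*Proof.* Necessity is Lemma 3.3. For sufficiency, induct on Γ, and let u be its last identifier. If u is not in Γ′, use drop. If u is last in Γ′, use cong and Corollary 4.6.

Otherwise u is a name, and only names follow it in Γ′. Let b:β be the next one. Since β ≈ Γ(b) and b precedes u in Γ, the canonical form of β does not mention u. By Lemma 4.2 we can replace β by an equal sort formed before u, and then swap the two entries. Repeat until u is last. ∎

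Put dep(u) = FV(nf |Γ(u)|). Call S ⊆ dom Γ *closed* if dep(u) ⊆ S for every u ∈ S. Subcontexts have closed domains and the same function dep.

Call Γ *split* if every closed set is the domain of a subcontext. By Lemma 4.7, subcontexts of split contexts are split.

**Lemma 4.8 (Strengthening).** Let M : A have canonical or atomic form n in Γ. Let Γ′ ≼ Γ be split, with FV(n) ⊆ dom Γ′. If n is an abstraction, assume also FV(nf |A|) ⊆ dom Γ′. Then Γ′ ⊢ M′ : A′ for some M′ and A′ with |M′| = n and A′ ≈ A.

*Proof.* By induction on the derivation. Corollary 4.6 supplies all the conversions needed in Γ′.

We first describe how to pass a binder. Suppose Γ ⊢ e ⇑ is a premise and its canonical form has free identifiers in Γ′. The hypothesis gives an entry e′ over Γ′, with Γ′,e′ ≼ Γ,e. This context is split. Indeed, given a closed set containing the new identifier, realize its other members by some Γ″ ≼ Γ′. Then apply the hypothesis for e to Γ″ to obtain the last entry. Closed sets not containing the new identifier are realized already.

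This handles c_lam and the case Πe.B of c_rigid. For c_lam, the assumption on A provides the required conditions on both e and the type of the body.

The cases a_var, c_nm, c_atm and U_i are immediate. For operators, treat the arguments from left to right. Each expected type is then already well formed in Γ′, which gives the condition on free identifiers.

For a_app, first strengthen the head. Its new type shows that FV(nf |Πx:A.B|) ⊆ dom Γ′. Using (C), rebuild this Π-type in Γ′. Then strengthen the argument and apply app.

For a_conc, write Γ = Γ₁#a:α. The set dom Γ′ ∩ dom Γ₁ is closed, so it is the domain of some Γ″ ≼ Γ′, and Γ″ ≼ Γ₁. Strengthen the head to Γ″, and rebuild its type Иa:α′.B′ there using (C). Lemma 4.7 gives Γ″#a:α′ ≼ Γ′, so conc and weak apply.

For a move with source Γ₀ ≼ Γ#Ψ, realize the closed set dom Γ′ ∩ dom Γ₀ by some Γ″ ≼ Γ′. Then Γ″ ≼ Γ₀ by Lemma 4.7. The conditions on free identifiers hold for both Γ′ and Γ₀, hence for Γ″. Apply the hypothesis and weaken. ∎

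Every well-formed context is split. This follows by induction on its length, using Corollary 4.6 and the binder argument above. Taking Γ′ = Γ also shows that every canonical form of M is the erasure of a well-typed term equal to M.

**Theorem 4.9 (Principal restriction).** Let a:α be declared in Γ. One can compute Γ∖a such that (Γ∖a)#a:α ≼ Γ, and such that Γ₀#a:α′ ≼ Γ implies Γ₀ ≼ Γ∖a.

*Proof.* Scan Γ from left to right. Keep every identifier before a. Discard a and all later variables. Keep a later name b exactly when all of dep(b) has been kept. The resulting set S is the greatest closed set of identifiers apart from a.

Since Γ is split, S is the domain of a subcontext Γ∖a. We can find one by enumerating derivations. It contains the prefix of Γ before a, so α is well formed in it. Lemma 4.7 then gives (Γ∖a)#a:α ≼ Γ.

If Γ₀#a:α′ ≼ Γ, then dom Γ₀ is closed and apart from a. So it is contained in S, and Lemma 4.7 gives Γ₀ ≼ Γ∖a. ∎

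**Theorem 4.10 (Decidability).** All judgments of λ^{UИ} are decidable.

*Proof.* Over a well-formed context, we infer a type for M by recursion on M, comparing types by Corollary 4.6. Binders are checked before the context is extended. Operator arguments are checked from left to right.

For M N, infer a type A of M, and fail unless nf |A| is a Π-type. If it is, then A equals an annotated Π-type by Lemma 4.8, and we find one by enumerating derivations. Check N against its domain.

For M@a, infer the type of M in Γ∖a and expose an И-type in the same way. Check that its sort equals Γ(a), and return its body instantiated at a.

Each successful step is a derivable rule. Completeness follows from inversion and uniqueness of types. In the case of concretion, Theorem 4.9 lets us weaken any successful choice of Γ₀ to Γ∖a.

Contexts are checked entry by entry. Typing is decided by checking the proposed type and comparing it with the inferred one. Equality is decided by Corollary 4.6, and ≼ by Lemma 4.7. ∎

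This completes the proof of Theorem 1.1.

## 5. Adequacy

For the family Tm of Section 1, encode a variable by var a, an application by app, and λa:σ.t by lam(⟨a:⌜σ⌝⟩t′), where t′ encodes t.

**Theorem 5.1.** This encoding is a bijection between simply typed terms a₁:τ₁,…,a_s:τ_s ⊢ t : τ, up to α-equivalence, and terms of type Tm τ in a₁:⌜τ₁⌝#…#a_s:⌜τ_s⌝, up to definitional equality.

*Proof.* Erased encodings are canonical forms, so the map is injective. For surjectivity, induct on the canonical form, using Theorem 1.1(4). Arguments of type Ty are constructor trees. The argument of var is a declared name of the correct sort. Passing under lam adds only a name to the context, so the hypothesis applies again. ∎

## 6. Extensions and examples

**Name comparison.** Equality on Σα:name_i.Nm α is decidable inside the theory. If cmp returns none, an identity between its arguments would contradict self. By uip, tag(S,−) is injective. Substitution on Tm is therefore definable by rec: the variable case uses cmp and transports along the resulting equation between object types.

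**Local names.** If any two elements of A are provably identical, nu gives a function (Иa:α.A) → A.

We can also define the function (Иa:α.ℕ) → ℕ that is unavailable in λ^{ΠИ} [6, §3]. Given f, use case twice to obtain a Boolean t with Иa.Иb.Id(f@a < f@b, t). Concreting in both orders shows that f@a < f@b and f@b < f@a have the same truth value. Hence Id(f@a,f@b), and nu applies. The resulting function maps ⟨a⟩x to x definitionally.

**Impredicativity.** Now change rule pi so that Πx:A.B : U₀ whenever B : U₀. Lemmas 3.1–3.3 are unaffected.

*Proof of Theorem 1.2.* Define car : name₀ → U₀ by car(tag(S,s)) = S. The following types all lie in U₀:

```
B = ℕ → ℕ
E = ΠZ:U₀. (Πα:name₀. Nm α → car α → Z) → Z
F = E → B
```

Let d = λx.λn.0 : F and α₀ = tag(F,d). In the context a:α₀, define in : F → E and out : E → F by

```
in g  = λZ.λh. h α₀ a g
out x = x F (λα.λy.λw. match cmp(α,y,α₀,a) with
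                        some q ⇒ q_*(w) | none ⇒ d)
```

Here q_* is transport in the family (α,y) ↦ car α. The equation for cmp gives out(in g) = g. For any h : B → B, put ω = λx:E. h(out x x) and Y = ω(in ω). Then Y = h Y definitionally.

Given a Turing machine, define a primitive recursive T : ℕ → ℕ. Its value at n is 1 if the machine has accepted within n steps, 2 if it has rejected within n steps, and 0 otherwise. Take

```
h = λg.λn. if T n = 0 then g (n+1) else T n.
```

Then Y 0 = 1 if the machine accepts, and Y 0 = 2 if it rejects. By confluence, 1 and 2 are not equal. A decision procedure for Y 0 = 1 would thus separate accepting from rejecting machines, and these sets are recursively inseparable. By inversion, the same argument applies to the typing judgment refl : Id(1, Y 0). ∎

## 7. Comparison with related systems

### 7.1 Cheney's calculus

Translate a λ^{ΠИ} signature into a context of variables. The kind `type` becomes U₀. A name type α becomes a variable of type name₀, and is read as Nm α wherever it is used as a type.

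**Proposition 7.1.** This translation preserves typing and equality, and reflects equality of well-typed objects.

*Proof.* If Cheney's restriction of Γ at a:α is Γ′, then Γ′#a:α ≼ Γ, by induction on his three restriction rules. His other rules are then derivable.

For reflection we use the results of [6, §4]: for well-typed objects of the same type, definitional equality coincides with the algorithmic equivalence ⇔, and weak head reduction preserves types. Suppose the translations of M and N are equal. Then M ≈ N, M ⇔ M and N ⇔ N.

Induction on the last two derivations gives M ⇔ N. Weak head steps preserve ≈, as does applying both sides to a fresh identifier. Convertible variable-headed spines have the same head and shape, with convertible arguments, by Lemma 3.2. ∎

### 7.2 Theories based on nominal sets

The theories of [14, 17] validate the law

> ((Иa.A) → Иa.B) → Иa.(A → B),

and [14] has unrestricted name swapping. Neither is compatible with our dependent sorts. So λ^{UИ} is not a fragment of those theories.

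**Proposition 7.2.** Let v : name₀ be closed, and put ⌜a⌝ = tag(Nm v, a).

1. In the context a:v#b:v, there is no term of type Nm⌜a⌝ → Nm⌜b⌝.
2. The displayed law is refutable for A = Nm⌜a⌝ and B = ⊥.

*Proof.* For (1), applying such a term to a fresh c:⌜a⌝ gives a term of type Nm⌜b⌝. No declared name has that sort, which contradicts Theorem 1.1(4).

For (2), let f : Иa:v.Nm⌜a⌝. Both cases of cond give a sort γ with Id(⟨a⟩⌜a⌝,⟨a⟩γ). For fresh a and b we obtain Id(⌜a⌝,⌜b⌝), hence Id(a,b), which cmp refutes. By nu, the premise of the law therefore holds. Its conclusion gives Иa:v.Иc:⌜a⌝.⊥, and two uses of nu give ⊥. ∎

## 8. Conclusions

Decidability and canonical forms survive when name types depend on arbitrary values, even with recursion, name comparison and local names. Context restriction must be computed from normal forms, and it then has a greatest solution. Adding an impredicative universe destroys decidability.

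We have not treated η for pairs or cumulative universes, and we have not constructed a denotational model. We also leave open whether impredicativity is compatible with decidability when names can be compared only within a single sort.
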